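\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Mod}[1]{\ (\textup{mod}\ #1)}
\newcommand{\Zag}{\mathscr{L}}
\newcommand{\MT}{\mathbf{MT}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Non-vanishing on average over the level]{Non-vanishing of symmetric square $L$-functions on average over the level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the self-dual symmetric square $L$-functions of holomorphic cusp forms of fixed weight on $\Gamma(q)$, on average over $q$. We prove an exact formula for a twisted second moment and show that this family admits a mollifier longer than the square root of the conductor. Consequently, for levels without small prime factors, at least $89.8\%$ of the central values are non-zero, counted with harmonic weights. The proof uses the recent zero-free half-plane $\Re s>7/8$ for Dirichlet $L$-functions. Without that input it gives every proportion below $7/8$.
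\end{abstract}

\keywords{Symmetric square $L$-functions; mollifiers; Jacobi forms; Zagier $L$-series}
\subjclass[2020]{11F67, 11F50, 11L05}

\maketitle

\section{Introduction}

Fix an integer $k\ge3$. The group $\Gamma_q:=\Gamma_0(q^2)\cap\Gamma_1(q)$ is conjugate to $\Gamma(q)$, and $S_k(\Gamma_q)=\bigoplus_{\chi\Mod q}S_k(q^2,\chi)$. Let $H_k(q)$ be an orthonormal basis of this space in which every $f=\sum a_f(n)e(n\tau)$ has a nebentypus $\chi_f$ and normalized Hecke eigenvalues $\lambda_f(n)$ for $(n,q)=1$. The self-dual symmetric square, or adjoint, $L$-function of $f$ is
\[
L(\ad f,s)=L(\sym^2f\otimes\overline{\chi}_f,s)=\prod_{p\nmid q}(1-p^{-2s})^{-1}\sum_{(n,q)=1}\frac{\overline{\chi}_f(n)\lambda_f(n^2)}{n^s}.
\]
We have omitted the Euler factors at $p\mid q$, which are finite and non-zero at $s=1/2$. A superscript $h$ on a sum over $f$ indicates the harmonic weight $\kappa|a_f(1)|^2$, where $\kappa=\Gamma(k-1)(4\pi)^{1-k}$. The Petersson formula gives $\sum^h_{f}1=1+O(q^{-4})$. We average over $q$ with a fixed non-zero function $h\ge0$ in $C_c^\infty(0,\infty)$.

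In a symplectic family of conductor $C$, a mollifier of length $C^{\Delta/2}$ leads to the non-vanishing proportion $1-(1+\Delta)^{-3}$. For quadratic Dirichlet $L$-functions, Soundararajan \cite{Sound} handled all $\Delta<1$ and obtained $7/8$. For symmetric squares of level one, averaged over the weight, Khan \cite{Khan} reached $\Delta<1/2$. Balkanova and Frolenkov \cite{BF} recently reached $\Delta<5/8$, which gives $76.69\%$, and treated Maass forms in \cite{BFMaass}. In the level aspect, Iwaniec and Michel \cite{IM} bounded the second moment for trivial nebentypus. Blomer \cite{Blomer} obtained a positive proportion for the different $L$-function $L(\sym^2f,s)$, with $f$ of real primitive nebentypus.

Throughout the paper, $\Theta\in[7/8,1]$ is a number such that no Dirichlet $L$-function has a zero with $\Re s>\Theta$. The value $\Theta=1$ is trivially admissible. The value $\Theta=7/8$ is admissible by \cite[Theorem 1.1]{QRH}; see also \cite{Liu}.

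\begin{thm}\label{thm:nonvan}
Let $N\ge1$ and $0<\Delta<1/\Theta$. For all sufficiently large $Q$ we have
\begin{multline*}
\sum_{(q,N)=1}h\left(\frac qQ\right)\sum^h_{\substack{f\in H_k(q)\\L(\ad f,1/2)\ne0}}1\\
\ge\left(1-\frac1{(1+\Delta)^3}\right)\prod_{p\nmid N}\left(1-\frac1{p^2}\right)\sum_{(q,N)=1}h\left(\frac qQ\right)\sum^h_{f\in H_k(q)}1.
\end{multline*}
\end{thm}

The product tends to $1$ as $N$ absorbs the small primes. The proportion then tends to $7/8$ for $\Theta=1$, and to
\[
1-(7/15)^3=3032/3375=0.8983\dots
\]
for $\Theta=7/8$. In the latter case it exceeds $8/9$ once $N$ is divisible by all primes up to $19$, and it exceeds $54.6\%$ for $N=1$.

The proportion $8/9$ is the one obtained by Iwaniec, Luo and Sarnak \cite{ILS} for symmetric squares of level one under the Generalized Riemann Hypothesis. Our family is larger than theirs: it contains about $Q^3$ distinct $L$-functions of conductor about $Q^2$. The average over $q$ is essential to the proof, and we obtain no new proportion for level one or for an individual level. The product over $p\nmid N$ appears because we do not mollify the Euler factors at $p\mid q$.

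The central values enter through a function $E_q\in L^2(\Gamma_q\backslash\HH)$ of weight $k$, constructed in Section \ref{sec:torsion} from a test function $\phi\in L^2(\R)$. Its inner product with $f$ is a multiple of $L(\ad f,1/2)$. Let $T_m$ be the Hecke operator with eigenvalues $\overline\chi_f(m)\lambda_f(m^2)$. Our twisted second moment is
\begin{equation}\label{M def}
\M_q(T_m):=\frac1{q^2}\sum_{d\mid q}\frac{\iota_d}{d}\langle T_mE_d,E_d\rangle,\qquad(m,q)=1,
\end{equation}
where $\iota_1=\iota_2=1$ and $\iota_d=2$ for $d\ge3$. Let $\Zag_D(s)$ be Zagier's $L$-series, and put
\[
\Lambda_b(D):=\sum_{\substack{b_1b_2=b\\(b_1,b_2)=1}}\Zag_{Db_1^2}(\tfrac12)\Zag_{Db_2^2}(\tfrac12),\qquad
W_n(D;r):=\sum_{\substack{\rho\Mod{2r}\\\rho^2\equiv D\Mod{4r}}}e\left(\frac{n\rho}{2r}\right),
\]
\begin{equation}\label{A def}
\sum_{m\ge1}\frac{\A_{\alpha,\beta}(m)}{m^s}:=\frac{\zeta(s+\frac12+\alpha)\zeta(s+\frac12+\beta)\zeta(s+1+\alpha+\beta)}{\zeta(2s+2+2\alpha+2\beta)}.
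\end{equation}

\begin{thm}\label{thm:2mom}
For $(m,q)=1$ we have $\M_q(T_m)=\MT_q(T_m)+\Sigma_q(T_m)$, where
\begin{equation}\label{Sigma def}
\Sigma_q(T_m)=2\sum_{br=m}\frac1{r\sqrt b}\sum_{n\ge1}\sum_{D\ne0}\Lambda_b(D)W_{qn}(D;r)\Psi\left(\frac{q^2n^2D}{r^2}\right)
\end{equation}
and $\MT_q(T_m)$ is the value at $\alpha=\beta=0$ of the holomorphic function
\begin{equation}\label{MT def}
\sum_{\pm,\pm}\frac{G_{\pm,\pm}(\alpha,\beta)}{2\alpha'\beta'(\alpha'+\beta')}\,q^{\alpha'+\beta'}\A_{\alpha',\beta'}(m),\qquad\alpha'=\pm\alpha,\quad\beta'=\pm\beta.
\end{equation}
Neither $G_{\pm,\pm}$ nor $\Psi$ depends on $m$ or $q$. Each $G_{\pm,\pm}$ is holomorphic near the origin, with $G_{\pm,\pm}(0,0)=\|\phi\|^2$. The Mellin transforms of $\Psi(\pm x)$ are holomorphic for $\Re s>0$ and decay rapidly on vertical lines.
\end{thm}

The argument of \cite{BF} passes through an approximate functional equation, Zagier's formula \cite{Zag} and Voronoi summation for $\Zag_D(1/2)$. That paper was our starting point, but we reach the dual sum in another way. We restrict a real-analytic Jacobi--Eisenstein series (cf.\ \cite{Ara,EZ}) to points of order $q$. Pairing the result with $f$ is a version of Shimura's integral \cite{Shimura}. The twist becomes the index of the Jacobi form, and a single Poisson summation over the torsion points gives Theorem \ref{thm:2mom}. This step is modelled on Nelson's decomposition of $|\theta|^2$ in \cite{Nelson}, and \eqref{A def} is an Eisenstein analogue of a computation of Kohnen and Skoruppa \cite{KS}.

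The level occurs in \eqref{Sigma def} only as a frequency. Summing over $q$ therefore turns the contribution of $r\asymp R$ to the mollified moment into roughly
\[
R^{-3/2}\sum_{r\asymp R}(\mu*\mu)(r)\sum_{|x|\ll R/Q}\ \sum_{|j|\ll R/Q^2}\Zag_{x^2-4rj}(1/2)^2.
\]
For $R<Q^{2-\epsilon}$ only $j=0$ remains, which gives $\Delta<1$. Beyond this point we use the circle method. The variable $x$ controls the minor arcs, and the zero-free half-plane controls the major arcs.

Section \ref{sec:notation} fixes the notation, and Section \ref{sec:Weyl} contains an identity for $W_n(D;r)$. The function $E_q$ is built in Sections \ref{sec:Jacobi} and \ref{sec:torsion}. The two moments are computed in Sections \ref{sec:1mom} and \ref{sec:2mom}, and their main terms are mollified in Section \ref{sec:MT}. Sections \ref{sec:bilinear} and \ref{sec:off} bound the average of $\Sigma_q$. Theorem \ref{thm:nonvan} is deduced in Section \ref{sec:proof}.

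\section{Notation}\label{sec:notation}

We write $e(x)=\exp(2\pi ix)$, $\tau=x+iy$ and $\Gamma=\mathrm{SL}_2(\Z)$. The stabilizer of $\infty$ in $\Gamma$ is $\Gamma_\infty$, and $\varphi$ is Euler's function. A discriminant is an integer congruent to $0$ or $1$ modulo $4$.

For $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of positive determinant, put $j_A(\tau)=(c\tau+d)/|c\tau+d|$, $A^\iota=(\det A)A^{-1}$ and $(F|A)(\tau)=j_A(\tau)^{-k}F(A\tau)$. A holomorphic form $f$ is identified with $y^{k/2}f$. Inner products are taken with respect to $y^{-2}dx\,dy$, without normalizing the volume.

Let $\langle a\rangle$ denote the diamond operators on functions of weight $k$ for $\Gamma_q$. For $r,m$ coprime to $q$, set
\[
T(r)F(\tau)=\frac1{\sqrt r}\sum_{ad=r}\ \sum_{b\Mod d}(\langle a\rangle F)\left(\frac{a\tau+b}d\right),\qquad T_m=\langle m\rangle^{-1}T(m^2).
\]
The operators $T_m$ are self-adjoint, commute, and are multiplicative in $m$. The Hecke relations give
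\begin{equation}\label{Hecke}
T(r)^*T(r)=\sum_{m\mid r}T_m,\qquad T_p^2=1+T_p+T_{p^2}.
\end{equation}
We extend $\M_q$, $\MT_q$ and $\Sigma_q$ linearly to formal combinations of the $T_m$.

In Sections \ref{sec:bilinear} and \ref{sec:off} we put $Z=Q^\epsilon$, and all parameters are bounded by a fixed power of $Q$. The notation $A\prec B$ means $A\ll_\epsilon Z^{O(1)}B$. A quantity is \emph{negligible} if it is $O(Q^{-A})$ for every $A$. A function $V$ is \emph{inert} if it is supported in a fixed compact subset of $(0,\infty)$ and $V^{(j)}\ll_jZ^j$ for all $j\ge0$.

\section{Weyl sums for quadratic roots}\label{sec:Weyl}

We set $W_n(D;r)=0$ unless $r$ is a positive integer and $D$ is a discriminant. Clearly $W_{-n}=W_n$. The following Hecke-type relation moves a factor from the frequency to the discriminant. For background on these sums, see \cite{DFI}.

\begin{lem}\label{lem:Weyl}
Let $\nu\ge1$, let $r_0$ be cube-free, and let $D$ be a discriminant. There are numbers $\varpi_t(D)$, depending only on $\nu,r_0,t,D$, such that for all $n$ and all $r_1$ coprime to $\nu$,
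\[
W_{\nu n}(D;r_0r_1)=\sum_{t\mid r_0}\varpi_t(D)\,W_n\left(\frac{\nu^2D}{t^2};\frac{r_0r_1}t\right).
\]
They vanish unless $\nu^2D/t^2$ is a discriminant and every prime factor of $(\nu,r_0)$ divides $t$. Moreover, $|\varpi_t(D)|\le2^{\omega(r_0)}\prod_{p^2\mid(r_0,D)}p$.
\end{lem}

\begin{proof}
If $p\nmid r$, the substitution $\rho\mapsto p\rho$ gives $W_{pn}(D;r)=W_n(p^2D;r)$. This includes $p=2$, since for odd $r$ both sums are parametrized by square roots modulo $r$.

Let $r=pr'$. Every root modulo $2r$ has the form $\rho+2r'y$, where $\rho$ runs modulo $2r'$ with $\rho^2-4r'j=D$, and $y$ is a root of $r'y^2+\rho y+j$ modulo $p$. Counting projective roots and removing the root at infinity, we find that the number of such $y$ is
\[
1+\left(\frac Dp\right)-\mathbf 1_{p\mid r'}+p\,\mathbf 1_{p\mid(r',\rho,j)}.
\]
Hence
\[
W_{pn}(D;r)=\left(\mathbf 1_{p^2\nmid r}+\left(\frac Dp\right)\right)W_n\left(D;\frac rp\right)+p\,W_n\left(\frac D{p^2};\frac r{p^2}\right).
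\]
At most one of the two terms on the right is non-zero. The lemma follows by applying these rules to each prime factor of $\nu$ in turn.
\end{proof}

\section{Zagier $L$-series and Jacobi--Eisenstein series}\label{sec:Jacobi}

Let $\rho_c(D)$ count the $x\Mod{2c}$ with $x^2\equiv D\Mod{4c}$, and let $\upsilon_c(D)=\sum_{d\mid c}\mu(c/d)\rho_d(D)$. Then $\Zag_D(s)=\zeta(2s)\sum_c\upsilon_c(D)c^{-s}$. We use the following facts from \cite[Proposition 3]{Zag}. First, $\Zag_0(s)=\zeta(2s-1)$. Second, if $D=D_0l^2$ with $D_0$ fundamental or $D_0=1$, then $\Zag_D(s)$ is $L(s,\chi_{D_0})$ times an explicit Dirichlet polynomial, which is $O(l^\epsilon)$ at $s=1/2$.

Heath-Brown \cite[Theorem 2]{HB95} proved $\sum_{|D_0|\le Y}|L(1/2,\chi_{D_0})|^4\ll Y^{1+\epsilon}$. Therefore, summing over non-zero discriminants,
\begin{equation}\label{Lambda est}
\sum_{\substack{|D|\le Y^2\\a^2\mid D}}|\Lambda_b(D)|^2\ll(bY)^\epsilon\frac{Y^2}{a^2},\qquad
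\sum_{\substack{1\le x\le Y\\a\mid x}}|\Lambda_b(x^2)|\ll(bY)^\epsilon\frac Ya.
\end{equation}

For a function $\Phi(\tau;X)$ of $\tau\in\HH$ and a row vector $X\in\R^2$, define $(\Phi|A)(\tau;X)=j_A(\tau)^{-k}\Phi(A\tau;XA^\iota)$. We say that $\Phi$ has \emph{index} $m$ if $\Phi|\gamma=\Phi$ for $\gamma\in\Gamma$ and
\begin{equation}\label{index}
\Phi(\tau;X+(n_1,n_2))=e(m(X_1n_2-X_2n_1))\Phi(\tau;X),\qquad n_1,n_2\in\Z.
\end{equation}
These are the transformation laws of \cite{EZ}, in unitary normalization, with elliptic variable $X_1\tau+X_2$. The operator
\[
V_r\Phi=r^{-1/2}\sum_{\substack{A\in\Gamma\backslash M_2(\Z)\\\det A=r}}\Phi|A
\]
multiplies the index by $r$.

Let $\phi_n$ be the $L^2$-normalized Hermite function proportional to $H_n(2\sqrt\pi t)e^{-2\pi t^2}$. Let $\phi$ be a finite linear combination of the $\phi_n$ with $n\equiv k\Mod2$, and put
\[
\vartheta_\nu(\tau;X)=y^{3/4+s/2}\phi((X_1+\nu)\sqrt y)\,e\big((X_1+\nu)^2x+(X_1+2\nu)X_2\big).
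\]
The sum $\vartheta=\sum_{\nu\in\Z}\vartheta_\nu$ is invariant under $\Gamma_\infty$ and satisfies \eqref{index} with $m=1$. So for $\Re s>3/2$ we obtain a function of index one,
\[
\E_s:=\zeta(1+2s)\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\vartheta|\gamma.
\]

\begin{lem}\label{lem:Fourier}
The series $\E_s$ continues meromorphically to $\mathbb C$, is holomorphic at $s=0$, and equals
\[
\sum_{j,\rho\in\Z}C_s\big(\rho^2-4j;y,(X_1+\rho/2)\sqrt y\big)\,e\big(jx+(\rho+X_1)(X_1x+X_2)\big),
\]
where
\begin{align*}
C_s(D;y,t)&=\Zag_D(1/2+s)\,y^{3/4-s/2}K_s(Dy,t)\qquad(D\ne0),\\
C_s(0;y,t)&=\frac{y^{3/4+s/2}\phi_s^+(t)-y^{3/4-s/2}\phi_s^-(t)}{2s}.
\end{align*}
The functions $K_s$ and $\phi_s^\pm$ are linear in $\phi$, and $\phi_0^\pm=\phi$. If $\phi=\phi_n$, then $\phi_s^\pm$ are multiples of $\phi_n$, and $K_s(u,t)$ is $\phi_n(t)$ times an entire function of $s$ which is $O(|u|^{-|\Re s|-\epsilon}e^{-|u|})$, locally uniformly in $s$.
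\end{lem}

\begin{proof}
The identity coset gives $\phi_s^+=2s\zeta(1+2s)\phi$. Put $n(t)=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ and $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. A matrix $\gamma\in\Gamma$ with $c\ge1$ factors as $n(a/c)\diag(1/c,c)S\,n(d/c)$, and
\[
\vartheta_\nu|n(t)=e(\nu^2t)\vartheta_\nu,\qquad\vartheta_\nu|\diag(1/c,c)=c^{-3/2-s}\vartheta_{\nu/c}.
\]
Fix $y$ and $X_1$, and use $x$ and $\xi=X_1x+X_2$ as coordinates. Writing $\vartheta_0|S=e(X_1\xi)J(x,\xi)$, we get
\[
\vartheta_\nu|\gamma=c^{-3/2-s}e(a\nu^2/c)\,e(X_1\xi)\,J(x+d/c,\xi-\nu/c).
\]
Apply Poisson summation to $d$ and $\nu$ in residue classes modulo $c$. With $D=\rho^2-4j$, the frequency $(j,\rho)$ carries the exponential sum
\[
\sideset{}{^*}\sum_{d\Mod c}\ \sum_{\nu\Mod c}e\left(\frac{\bar d\nu^2-\rho\nu+jd}c\right)=c\,\upsilon_c(D).
\]
To see this, replace $\nu$ by $d\nu$ and evaluate the Ramanujan sum over $d$. Summing over $c$ produces $\Zag_D(1/2+s)$.

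Let $t=(X_1+\rho/2)\sqrt y$. After the substitution $x=yv$, $X_2=-t'\sqrt{y(1+v^2)}$, the Fourier transform of $J$ at $(j,\rho)$ becomes $y^{3/4-s/2}K_s(Dy,t)$, where
\begin{multline*}
K_s(u,t)=i^{-k}\int_\R\frac{e^{ik\arctan v}e(uv/4)}{(1+v^2)^{1/4+s/2}}\\
\times\int_\R\phi(t')\,e\big(2tt'\sqrt{1+v^2}-v(t^2+t'^2)\big)\,dt'\,dv.
\end{multline*}
For $\phi=\phi_n$ the inner integral equals $(2+2iv)^{-1/2}i^ne^{-in\arctan v}\phi_n(t)$. Indeed, this is a Gaussian integral for the generating function $\exp(-2\pi t'^2+4\pi at'-\pi a^2)$. Thus, with $k'=k-n-1/2$,
\[
K_s(u,t)=\frac{i^{n-k}}{\sqrt2}\,\phi_n(t)\int_\R\frac{e^{ik'\arctan v}e(uv/4)}{(1+v^2)^{(1+s)/2}}\,dv.
\]
For $u\ne0$ the last integral is an entire multiple of $|u|^{(s-1)/2}W_{\pm k'/2,s/2}(\pi|u|)$, where $W$ is Whittaker's function \cite[3.384.9]{GR}. This gives the stated bound, and with it the continuation of $\E_s$. For $u=0$, Cauchy's beta integral gives $\phi_s^-=G_n(s)\phi_n$, with
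\begin{equation}\label{Gn}
G_n(s)=-\frac{2^{3/2-s}\pi i^{n-k}\zeta(2s)\Gamma(1+s)}{\Gamma(\frac{1+s+k'}2)\Gamma(\frac{1+s-k'}2)}.
\end{equation}
Finally, $G_n(0)=\sqrt2\,i^{n-k}\cos(\pi k'/2)=1$, so the poles at $s=0$ cancel.
\end{proof}

We call $\phi=\sum c_n\phi_n$ \emph{admissible} if its finitely many coefficients extend to holomorphic functions $c_n(s)$ near $s=0$ in such a way that $\phi^+_s(0)=\phi^-_s(0)=0$ identically.

\begin{lem}\label{lem:dense}
Admissible functions are dense among the functions of parity $(-1)^k$ in $L^2(\R)$.
\end{lem}

\begin{proof}
For odd $k$ there is no condition. For even $k$ the conditions are
\[
\sum c_n(s)\phi_n(0)=0,\qquad\sum c_n(s)\phi_n(0)\frac{G_n(s)-1}s=0.
\]
For large even $n$ we have $|\phi_n(0)|\asymp n^{-1/4}$, and $G_n'(0)=-\log n+O(1)$ by \eqref{Gn}. Hence no non-trivial combination of the sequences $\phi_n(0)$ and $\phi_n(0)G_n'(0)$ is square-summable. It follows that the finitely supported solutions at $s=0$ are dense in $\ell^2$. Each solution extends to small $s$: choose $n_1,n_2$ with $G'_{n_1}(0)\ne G'_{n_2}(0)$ and solve for $c_{n_1}(s)$ and $c_{n_2}(s)$.
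\end{proof}

From now on $\phi$ is admissible. For small $s$, the series $\E_s$ is formed with the coefficients $c_n(s)$.

\section{Restriction to torsion points}\label{sec:torsion}

For $\Phi$ of any index, put $\Res_q\Phi(\tau):=\Phi(q^2\tau;(1/q,0))$. Conjugating $\Gamma_0(q^2)$ by $\diag(q^2,1)$ and using \eqref{index}, we see that $\Res_q\Phi$ has weight $k$ for $\Gamma_q$, and that
\begin{equation}\label{diamond}
\langle a\rangle^{-1}\Res_q\Phi(\tau)=\Phi(q^2\tau;(a/q,0)),\qquad(a,q)=1.
\end{equation}
For $(r,q)=1$ we may use the representatives $\left(\begin{smallmatrix}a&q^2b\\0&d\end{smallmatrix}\right)$, $b\Mod d$, in the definition of $V_r$. Then \eqref{diamond} gives
\begin{equation}\label{Res V}
\Res_qV_r\Phi=\langle r\rangle^{-1}T(r)\Res_q\Phi.
\end{equation}
The group $\Gamma$ acts transitively on the points of exact order $d$ in $\R^2/\Z^2$. The stabilizer of $(1/d,0)$ contains the conjugate of $\Gamma_d$ with index $d$. Therefore
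\begin{equation}\label{norm}
\|\Phi\|_q^2:=\int_{\Gamma\backslash\HH}\frac1{q^2}\sum_{X\in q^{-1}\Z^2/\Z^2}|\Phi(\tau;X)|^2\frac{dx\,dy}{y^2}=\frac1{q^2}\sum_{d\mid q}\frac{\iota_d}d\|\Res_d\Phi\|^2.
\end{equation}

We define $E_q:=\Res_q\E_0$. By Lemma \ref{lem:Fourier} and admissibility, $\E_s(\tau;X)$ decays exponentially as $y\to\infty$ for every rational $X$ and small $s$. Thus $E_q$ is bounded.

\begin{lem}\label{lem:vanish}
If $f\in H_k(q)$ and $L(\ad f,1/2)=0$, then $\langle E_q,f\rangle=0$.
\end{lem}

\begin{proof}
Consider the Hilbert space of functions of index one on $\HH\times q^{-1}\Z^2$, with the norm \eqref{norm}. For $m\bar m\equiv1\Mod{q^2}$, the operator $\mathbf T_m\Phi(\tau;X)=V_{m^2}\Phi(\tau;\bar mX)$ preserves this space. By \eqref{diamond} and \eqref{Res V} we have $\Res_d\mathbf T_m=T_m\Res_d$ for all $d\mid q$, so $\mathbf T_m$ is self-adjoint. Hence $\mathbf f:=\Res_q^*f$ satisfies $\mathbf T_m\mathbf f=\overline\chi_f(m)\lambda_f(m^2)\mathbf f$, and these eigenvalues are real.

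Each $\mathbf f(\cdot\,;X)$ is a combination of $\Gamma$-translates of $f(\tau/q^2)$, hence a cusp form for $\Gamma(q^2)$. Write
\[
\mathbf f(\tau;X)=y^{k/2}\sum_{n\ge1}c(n;X)n^{(k-1)/2}e(n\tau/q^2),
\]
\[
b(n)=\sum_{X_2\in q^{-1}\Z/\Z}e(-nX_2/q)\,c(n^2;(n/q,X_2)).
\]
Deligne's bound gives $b(n)\ll_fn^\epsilon$.

Let $(m,nq)=1$, and compute $\mathbf T_m\mathbf f$ with the representatives used in \eqref{Res V}. Only $a=1$ contributes to the coefficient of index $n^2$, and this coefficient is $c(m^2n^2;(mX_1,\bar mX_2))$. It follows that $b(mn)=\overline\chi_f(m)\lambda_f(m^2)b(n)$.

By linearity it suffices to treat a single Hermite function $\phi$. For large $\Re s$, unfolding gives
\[
\langle\Res_q\E_s,f\rangle=I(s)\zeta(1+2s)\sum_{n\ge1}\frac{\overline{b(n)}}{n^{1/2+s}}
=\frac{I(s)L(\ad f,1/2+s)}{\prod_{p\mid q}(1-p^{-1-2s})}\sum_{n\mid q^\infty}\frac{\overline{b(n)}}{n^{1/2+s}},
\]
where $I(s)$ is a constant multiple of $q^s\int_0^\infty\phi(t)t^{k-3/2+s}e^{-2\pi t^2}dt$. Every factor on the right other than the $L$-function is holomorphic for $\Re s>-1/2$. Continuing to $s=0$ proves the lemma.
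\end{proof}

\section{The first moment}\label{sec:1mom}

Let $P_q$ be the first holomorphic Poincar\'e series for $\Gamma_q$, so that $\langle f,P_q\rangle=\kappa a_f(1)$. Put
\begin{equation}\label{phi star}
\phi_*(t)=(\sgn t)^k|t|^{k-3/2}e^{-2\pi t^2},\qquad\|\phi_*\|^2=\kappa.
\end{equation}

\begin{lem}\label{lem:1mom}
There is a constant $c_\phi$ such that, for large $q$, $(a,q)=1$ and $a\le q^{3/2}$,
\[
\langle T_aE_q,P_q\rangle=\frac{q^{3/2}}{\sqrt a}\left(\langle\phi,\phi_*\rangle\log\frac qa+c_\phi+O(q^{-1/2})\right).
\]
\end{lem}

\begin{proof}
The coefficient of $e(x)$ in $T_aE_q$ at height $y$ is $a$ times the coefficient of $e(a^2x)$ in $\langle a\rangle^{-1}E_q$ at height $y/a^2$. By \eqref{diamond} and Lemma \ref{lem:Fourier}, the frequencies of the latter function are $q^2j+q\rho a+a^2$. These equal $a^2$ exactly when $(j,\rho)=(-an,qn)$ with $n\in\Z$. Hence $\langle T_aE_q,P_q\rangle$ equals
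\[
a\sum_{n\in\Z}\int_0^\infty C_0\left(n(q^2n+4a);\frac{q^2y}{a^2},\Big(1+\frac{q^2n}{2a}\Big)\sqrt y\right)y^{k/2-2}e^{-2\pi y}\,dy.
\]
We have $C_0(0;y,t)=y^{3/4}(\frac12\phi(t)\log y+\phi^\dagger(t))$ for a fixed Schwartz function $\phi^\dagger$. So $n=0$ gives the main term.

For $n\ne0$ the discriminant is $D\asymp q^2n^2$. By the convexity bound and the decay of $K_0$, these terms contribute
\[
\ll\frac{q^{3/2}}{\sqrt a}\sum_{n\ge1}(qn)^{1/2+\epsilon}\left(\frac a{q^2n}\right)^{k-1/2}\ll\frac{q}{\sqrt a}.\qedhere
\]
\end{proof}

\section{The second moment}\label{sec:2mom}

In this section we prove Theorem \ref{thm:2mom}. For $(r,q)=1$, relations \eqref{Hecke}, \eqref{Res V} and \eqref{norm} show that
\begin{equation}\label{norm to M}
\|V_r\E_0\|_q^2=\sum_{m\mid r}\M_q(T_m).
\end{equation}
We evaluate the left-hand side and then apply M\"obius inversion.

Using upper triangular representatives in Lemma \ref{lem:Fourier}, we obtain
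\[
V_r\E_s=\sum_{j,\rho}C^{j,\rho}_s\big(y,(X_1+\tfrac\rho{2r})\sqrt{ry}\big)\,e\big(jx+(\rho+rX_1)(X_1x+X_2)\big),
\]
where, with $D=\rho^2-4rj$,
\begin{equation}\label{CV}
C_s^{j,\rho}(y,t)=\sqrt r\sum_{a\mid(j,\rho,r)}a^{-1}C_s(D/a^2;a^2y/r,t).
\end{equation}

Let $\alpha,\beta$ be small, with $\alpha\beta(\alpha^2-\beta^2)\ne0$. The function $\Omega=V_r\E_\alpha\cdot\overline{V_r\E_{\bar\beta}}$ is periodic in $X$. For a column vector $w\in\Z^2$, set $\Omega_w(\tau)=\int_{[0,1]^2}\Omega(\tau;X)e(Xw)\,dX$. Then
\[
\frac1{q^2}\sum_{X\in q^{-1}\Z^2/\Z^2}\Omega(\tau;X)=\sum_{w\in\Z^2}\Omega_{qw}(\tau),\qquad\Omega_{\gamma w}(\gamma\tau)=\Omega_w(\tau).
\]
For $w=(n,0)^t$, orthogonality in $x$ and $X_2$ shows that $\int_0^1\Omega_w\,dx$ equals
\begin{equation}\label{Parseval}
\frac1{\sqrt{ry}}\sum_{\rho\Mod{2r}}\sum_{j\in\Z}e\left(-\frac{n\rho}{2r}\right)\int_\R C^{j,\rho}_\alpha(y,t)\overline{C^{j,\rho}_{\bar\beta}(y,t)}\,e\left(\frac{nt}{\sqrt{ry}}\right)dt.
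\end{equation}
Denote by $\Omega^0(n,y)$ and $\Omega^1(n,y)$ the parts of \eqref{Parseval} with $D=0$ and $D\ne0$.

Let $\mathcal F_Y$ be the part $y\le Y$ of the standard fundamental domain for $\Gamma$. Unfolding the terms $w\ne0$ gives, as $Y\to\infty$,
\begin{equation}\label{unfold}
\int_{\mathcal F_Y}\sum_{w\ne0}\Omega_{qw}\frac{dx\,dy}{y^2}=\sum_{n\ne0}\int_0^Y\big(\Omega^0(qn,y)+\Omega^1(qn,y)\big)\frac{dy}{y^2}+o(1).
\end{equation}
The error here is the integral of $\sum_{w_2\ne0}\Omega_{qw}$ over $y>Y$. It only involves pairs of Fourier terms with different $\rho$. Their arguments $t$ differ by at least $\sqrt{y/4r}$, so their products, together with all $X$-derivatives, decay exponentially in $y$.

We now compute $\Omega^0$. If $D=0$, then $(j,\rho,r)=a(u^2,2ub,b^2)$ with $r=ab^2$ and $(u,b)=1$, and $\rho/2r=u/b$. Write $z=\alpha'+\beta'$, let $c_b(n)$ be the Ramanujan sum, and put
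\[
B(v)=\int_\R\phi_\alpha^\pm(t)\overline{\phi_{\bar\beta}^\pm(t)}\,e(vt)\,dt.
\]
By \eqref{CV},
\begin{equation}\label{Omega0}
\Omega^0(n,y)=\sum_{\pm,\pm}\frac{(y/r)^{1+z/2}}{4\alpha'\beta'}B\left(\frac n{\sqrt{ry}}\right)\sum_{ab^2=r}\sigma_{1/2+\alpha'}(a)\sigma_{1/2+\beta'}(a)c_b(n).
\end{equation}

In particular $\Omega^0(0,y)=\sum c_{\pm,\pm}y^{1+z/2}$ for certain constants $c_{\pm,\pm}$. The term $w=0$ is given by the Maass--Selberg relation
\begin{equation}\label{MS}
\int_{\mathcal F_Y}\Omega_0\frac{dx\,dy}{y^2}=\sum_{\pm,\pm}c_{\pm,\pm}\frac{2Y^{z/2}}z-\int_Y^\infty\Omega^1(0,y)\frac{dy}{y^2}.
\end{equation}
To prove it, we may assume by linearity and analytic continuation that each Eisenstein series is formed from one Hermite function, and that $\Re\alpha$ is large in terms of $\beta$. Let $\vartheta^{(r)}$ consist of the terms of $V_r\E_\alpha$ that contain $\phi_\alpha^+$. Every integral matrix of determinant $r$ is an upper triangular matrix times an element of $\Gamma$, so $V_r\E_\alpha=\sum_{\Gamma_\infty\backslash\Gamma}\vartheta^{(r)}|\gamma$. Hence, on the fundamental domain and for $Y>1$,
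\[
V_r\E_\alpha-\mathbf 1_{y>Y}\vartheta^{(r)}=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(\mathbf 1_{y\le Y}\vartheta^{(r)})|\gamma.
\]
Integrating against $\overline{V_r\E_{\bar\beta}}$ in $\tau$ and $X$, and unfolding, gives \eqref{MS}.

Add \eqref{unfold} and \eqref{MS}. In the terms coming from \eqref{Omega0}, use
\[
c_b(qn)=c_b(n)=\sum_{d\mid(b,n)}d\,\mu(b/d)
\]
and substitute $v=qd/\sqrt{ry}$. As $Y\to\infty$, these terms tend to
\begin{equation}\label{MT r}
\sum_{\pm,\pm}\frac{\Xi\,q^z}{2\alpha'\beta'}\cdot\frac1{r^{1+z}}\sum_{ab^2=r}\sigma_{1/2+\alpha'}(a)\sigma_{1/2+\beta'}(a)\sum_{d\mid b}\mu(b/d)d^{1+z},
\end{equation}
where
\[
\Xi=\frac{B(0)}z+\int_1^\infty\sum_{n\ne0}B(nv)\frac{dv}{v^{1+z}}+\int_0^1\sum_{n\in\Z}B(nv)\frac{dv}{v^{1+z}}.
\]
The last integrand decays rapidly as $v\to0$, by Poisson summation and admissibility. Thus $G_{\pm,\pm}:=z\Xi$ is holomorphic near the origin, where its value is $\|\phi\|^2$. By Ramanujan's formula for $\sum\sigma_\mu(a)\sigma_\nu(a)a^{-s}$, the second factor in \eqref{MT r} has Dirichlet series $\zeta(s)\sum\A_{\alpha',\beta'}(m)m^{-s}$. It therefore equals $\sum_{m\mid r}\A_{\alpha',\beta'}(m)$.

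By Lemma \ref{lem:Fourier}, the sum $\sum_{n\ne0}\int_0^\infty\Omega^1(qn,y)y^{-2}dy$ converges absolutely and is holomorphic near $\alpha=\beta=0$. The inner product $\langle V_r\E_\alpha,V_r\E_{\bar\beta}\rangle_q$ is also holomorphic there, and hence so is \eqref{MT r}. At the origin, the substitution $u=|D|y/r$ turns the contribution of $\Omega^1$ into
\begin{equation}\label{Sigma r}
\frac1r\sum_{n\ne0}\ \sum_{\substack{\rho\Mod{2r},\ j\in\Z\\D\ne0}}\Bigg(\sum_{a\mid(j,\rho,r)}\sqrt a\,\Zag_{D/a^2}(\tfrac12)\Bigg)^2e\left(-\frac{qn\rho}{2r}\right)\Psi\left(\frac{q^2n^2D}{r^2}\right).
\end{equation}
Here, for $x>0$,
\[
\Psi(\pm x)=\int_0^\infty\int_\R|K_0(\pm u,t)|^2e\big(t\sqrt{x/u}\big)\,dt\,\frac{du}u,
\]
and we used that $|K_0|^2$ is even in $t$. This is a finite sum of Mellin convolutions of a function that is $O(u^{-\epsilon}e^{-u})$ with a Schwartz function of $\sqrt x$. So $\Psi$ has the stated properties.

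Finally, expand the square in \eqref{Sigma r} as a sum over $a_1=gb_1$ and $a_2=gb_2$ with $(b_1,b_2)=1$. Put $b=b_1b_2$ and $(j,\rho,r)=gb(j',\rho',r')$. Since $\sqrt{a_1a_2}/r=1/(r'\sqrt b)$, the expression \eqref{Sigma r} equals $\sum_{g\mid r}\Sigma_q(T_{r/g})$. M\"obius inversion in \eqref{norm to M} completes the proof of Theorem \ref{thm:2mom}.

\section{Analysis of the main terms}\label{sec:MT}

Let $\Delta<1/\Theta$, $M=Q^\Delta$ and $\ell=\log Q$. Fix a real function $F\in C_c^\infty(\R)$ vanishing on $[\Delta,\infty)$. Our mollifier is the operator
\[
M_q=\sum_{(a,q)=1}\frac{\mu(a)g(a)}{\sqrt a}F\left(\frac{\log a}\ell\right)T_a,\qquad g(a)=\prod_{p\mid a}\left(1+\frac1{\sqrt p}+\frac1p\right)^{-1}.
\]
The computation below follows the usual pattern for symplectic families (cf.\ \cite{CS,Sound}). As in \cite[Appendix D]{GT}, we write $F(x)=\int_\R\widehat F(\xi)e^{-(1+i\xi)x}d\xi$ with $\widehat F$ of rapid decay. We abbreviate $u=(1+i\xi)/\ell$ and $v=(1+i\xi')/\ell$, and we set
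\[
C(q)=\prod_p\frac{1-g(p)/p}{1-1/p}\prod_{p\mid q}\left(1-\frac{g(p)}p\right)^{-1}.
\]

\begin{lem}\label{lem:MT}
Uniformly for $q\asymp Q$,
\begin{align*}
q^{-3/2}\langle M_qE_q,P_q\rangle&=\langle\phi,\phi_*\rangle\,C(q)\,(F(0)-F'(0))+o(1),\\
\MT_q(M_q^2)&=2\|\phi\|^2\frac{qC(q)^2}{\varphi(q)}\left((F(0)-F'(0))^2+\frac13\int_0^\infty F''(x)^2dx\right)+o(1).
\end{align*}
\end{lem}

\begin{proof}
We begin with the second formula. By Cauchy's theorem we may average \eqref{MT def} over the torus $|\alpha|=1/(4\ell)$, $|\beta|=1/(2\ell)$. Consider one choice of signs and drop the primes. Put $x_u=g(p)p^{-1/2-u}$. By \eqref{Hecke}, the functional $T_m\mapsto\A_{\alpha,\beta}(m)$ sends $M_q^2$ to
\[
\iint\widehat F(\xi)\widehat F(\xi')\prod_{p\nmid q}\Big(1-(x_u+x_v)\A(p)+x_ux_v\big(1+\A(p)+\A(p^2)\big)\Big)\,d\xi\,d\xi'.
\]
Since $\A(p)=p^{-1/2-\alpha}+p^{-1/2-\beta}+p^{-1-\alpha-\beta}$, the product converges absolutely and is $\ll\ell^{O(1)}$. We may therefore assume $|\xi|,|\xi'|\le\sqrt\ell$. The product equals
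\[
\frac{\zeta(1+u+v)\,A_q(u,v,\alpha,\beta)}{\zeta(1+u+\alpha)\zeta(1+u+\beta)\zeta(1+v+\alpha)\zeta(1+v+\beta)},
\]
where $A_q$ is holomorphic and $\ll(\log\ell)^{O(1)}$ on the polydisc of radius $1/\log\ell$. Hence $A_q=A_q(0)+O(\ell^{-1/3})$ in our range.

At the origin, $\A(p)=2p^{-1/2}+p^{-1}$ and $\A(p^2)=3p^{-1}+2p^{-3/2}$. The Euler factor then simplifies to $(1-g(p)/p)^2(1-1/p)$, so that $A_q(0)=qC(q)^2/\varphi(q)$.

Replace each zeta-function by its polar part and rescale $\alpha,\beta$ by $\ell$. Up to $o(1)$, we find that $\MT_q(M_q^2)$ is $\frac12\|\phi\|^2A_q(0)$ times the average over $|\alpha|=1/4$, $|\beta|=1/2$ of
\begin{equation}\label{scaled}
\sum_{\pm,\pm}\frac{e^z}{\alpha'\beta'z}\int_0^\infty(F''-zF'+\alpha'\beta'F)^2dx,\qquad z=\alpha'+\beta'.
\end{equation}
After integration by parts, the integral becomes
\begin{multline*}
\int_0^\infty\big(F''^2+(\alpha^2+\beta^2)F'^2+\alpha^2\beta^2F^2\big)dx\\
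+zF'(0)^2-2\alpha'\beta'F(0)F'(0)+z\alpha'\beta'F(0)^2.
\end{multline*}
Summed over the signs, the functions $e^z/(\alpha'\beta'z)$, $e^z/(\alpha'\beta')$, $e^z/z$ and $e^z$ are entire, with values $4/3$, $4$, $4$ and $4$ at the origin. This evaluates the average of \eqref{scaled} and proves the second formula.

For the first formula, write
\[
\sum_{(a,q)=1}\frac{\mu(a)g(a)}{a^{1+u}}=\frac{B_q(u)}{\zeta(1+u)}.
\]
Here $B_q(0)=C(q)$, and $B_q$ obeys the same bound as $A_q$. By Lemma \ref{lem:1mom}, the quantity in question is
\[
\int\widehat F(\xi)\Big(\langle\phi,\phi_*\rangle\Big(\log q+\frac{\partial}{\partial u}\Big)+c_\phi\Big)\frac{B_q(u)}{\zeta(1+u)}\,d\xi+o(1).
\]
This equals $\langle\phi,\phi_*\rangle C(q)\int\widehat F(\xi)(2+i\xi)\,d\xi+o(1)$, and the last integral is $F(0)-F'(0)$.
\end{proof}

\section{Analysis of a bilinear form in Weyl sums}\label{sec:bilinear}

We use two classical estimates for primitive Dirichlet characters $\psi$ of conductor $c$. The first is Heath-Brown's hybrid bound \cite{HB80},
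\begin{equation}\label{hybrid}
L(1/2+it,\psi)\ll(c(1+|t|))^{3/16+\epsilon}.
\end{equation}
The second follows from Montgomery's density theorem \cite[Theorem 12.2]{Mont}: for $1/2\le\sigma\le1$ and $C,T\ge1$,
\begin{equation}\label{density}
\sum_{c\le C}\ \sideset{}{^*}\sum_{\psi\Mod c}\#\{\rho:L(\rho,\psi)=0,\ \Re\rho\ge\sigma,\ |\Im\rho|\le T\}\ll(C^2T)^{\frac52(1-\sigma)+\epsilon}.
\end{equation}

We say that $\mm(r)=\prod_p\mm_p(v_p(r))$ is of \emph{M\"obius type} if $|\mm_p|\le3$, if $\mm_p(i)=0$ for $i\ge3$, and if
\[
\mm_p(0)=1,\qquad\mm_p(1)=-p^{-u}-p^{-v}+O(p^{-1/2})
\]
for all $p$ not dividing some integer $N_0\le Q^{O(1)}$. Here $\Re u,\Re v\ge0$ and $|u|,|v|\le Z$. Let $\sigma(\psi,t)$ be the maximum of $1/2$ and the real parts of the zeros of $L(s,\psi)$ with $|\Im s-t|\le Z^3$.

\begin{lem}\label{lem:Mobius}
If $\mm$ is of M\"obius type, $V$ is inert and $R\gg1$, then
\[
\sum_r\mm(r)\psi(r)r^{-it}V(r/R)\prec R^{\sigma(\psi,t)}.
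\]
\end{lem}

\begin{proof}
The Dirichlet series of $\mm\psi$ is $L(s+u,\psi)^{-1}L(s+v,\psi)^{-1}$ times an Euler product that is $\prec1$ for $\Re s\ge1/2+\epsilon$. Apply Mellin inversion, truncate at height $Z^2$, and move the segment to real part $\sigma(\psi,t)+\epsilon$. Throughout this region $1/L\prec1$, by the Borel--Carath\'eodory and three circles theorems, as in \cite[\S14.2]{Tit}.
\end{proof}

\begin{lem}\label{lem:bilinear}
Let $\mm$ be of M\"obius type, let $V,w$ be inert, and let $R\gg1$. Suppose that $\gamma(l)$ is supported on the integers $0<|l|\le ZH^2$. Then
\begin{multline*}
\sum_r\mm(r)V\left(\frac rR\right)\sum_l\gamma(l)\sum_qw\left(\frac{qH}R\right)W_q(l;r)\\
\prec R\big(H^{2/3}+R^{\Theta-1/2}\big)\|\gamma\|_2+\frac{R^{1+\Theta}}H\sum_{x\ge1}|\gamma(x^2)|.
\end{multline*}
\end{lem}

\begin{proof}
We may assume $ZH^2\ge1$. Insert a redundant smooth cutoff in $qH/r$ and apply Mellin inversion to $w$. After doubling $\epsilon$, this allows us to replace $w(qH/R)$ by $w(qH/r)$. Put $\widehat w(x)=\int w(t)e(xt/2)\,dt$. Poisson summation in $q$ transforms the sum into
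\begin{equation}\label{after Poisson}
\frac RH\sum_r\mm(r)V\left(\frac rR\right)\sum_{x,j\in\Z}\widehat w\left(\frac xH\right)\gamma(x^2-4rj),
\end{equation}
with a new inert function $V$. All derivatives of $\widehat w$ are $O((1+|x|/Z)^{-A})$. All moments of $\widehat w$ vanish, because $w$ vanishes near $0$.

By Lemma \ref{lem:Mobius}, the terms with $j=0$ give the second term of the bound. In the other terms we may insert, with negligible error, the factor $U(rj/X)$. Here $X=Z^5H^2$, and $U\in C_c^\infty(\R)$ is even and equal to $1$ on $[-1,1]$. Put
\[
a(n)=\sum_{r\mid n}\mm(r)V\left(\frac rR\right),\qquad S(\alpha)=\sum_{n\ne0}a(n)U\left(\frac nX\right)e(n\alpha),
\]
\[
\theta(\alpha)=\sum_{i=0}^3\Bigg|\sum_x\widehat w\left(\frac xH\right)e\left(\frac{(\alpha+i)x^2}4\right)\Bigg|^2.
\]
By the Cauchy--Schwarz inequality in $l=x^2-4rj$ and Parseval's identity, it remains to prove
\begin{equation}\label{goal}
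\int_0^1\theta(\alpha)|S(\alpha)|^2d\alpha\prec H^2\big(H^{4/3}+R^{2\Theta-1}\big).
\end{equation}
This is trivial for $H\le Z^{30}$, so assume $H>Z^{30}$.

Let $P=H^{2/3}$. By Dirichlet's theorem, $\alpha=a/b+\eta$ with $(a,b)=1$, $b\le H^2/P$ and $|\eta|\le P/(bH^2)$. If $b>P$, Weyl's inequality gives $\theta(\alpha)\prec H^2/P$. Since $\int_0^1|S|^2\prec H^2$, these $\alpha$ contribute $\prec H^{10/3}$.

Now let $b\le P$, and apply Poisson summation to $x$ in classes modulo $4b$. The non-zero frequencies are negligible, because $H/b\gg Z^{10}(1+H^2|\eta|)$. By the bound for quadratic Gauss sums, up to a negligible error,
\begin{equation}\label{theta major}
\theta(\alpha)\ll\frac{H^2}b\left|\int\widehat w(x)e(\eta H^2x^2/4)\,dx\right|^2\prec\frac{H^2}{b(1+H^2|\eta|)}.
\end{equation}
As the moments of $\widehat w$ vanish, Taylor expansion shows that the integral is negligible for $H^2|\eta|\le Z^{-3}$. We may thus assume that
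\begin{equation}\label{eta range}
X|\eta|\ge Z^2,\qquad T\le1+H^2|\eta|<2T,
\end{equation}
where $T\ge1$ is a power of $2$ and $bT\le2P$.

If a character modulo $b$ is induced by a primitive $\psi\Mod c$, then \cite[Lemma 3.1.3]{Miyake} gives
\[
\sideset{}{^*}\sum_{a\Mod b}\psi(a)e\left(\frac{an}b\right)=\tau(\psi)\sum_{d\mid(n,b/c)}d\,(\mu\psi)\left(\frac b{cd}\right)\overline\psi\left(\frac nd\right),\qquad|\tau(\psi)|^2=c.
\]
By orthogonality of characters it follows that
\begin{equation}\label{S to B}
\sideset{}{^*}\sum_{a\Mod b}|S(a/b+\eta)|^2\prec\frac1b\sum_{cd\mid b}cd^2\sideset{}{^*}\sum_{\psi\Mod c}|S_{d,\psi}(\eta)|^2,
\end{equation}
where $S_{d,\psi}(\eta)=\sum_{n\ne0,\,d\mid n}a(n)\psi(n/d)U(n/X)e(n\eta)$.

Write $n=rj$ and sort the terms according to $d_1=(r,d)$. The Dirichlet series $\mathcal D(s)=\sum_{n\ge1,\,d\mid n}a(n)\psi(n/d)n^{-s}$ becomes
\[
\mathcal D(s)=\frac{L(s,\psi)}{d^s}\sum_{d_1\mid d}\ \sum_{(r,d/d_1)=1}\frac{\mm(d_1r)\psi(r)}{r^s}V\left(\frac{d_1r}R\right).
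\]
The coefficients of the inner sum are again of M\"obius type. Lemma \ref{lem:Mobius} and \eqref{hybrid} give, for $|t|\le Z^6T$,
\begin{equation}\label{D est}
|\mathcal D(1/2+it)|^2\prec d^{-1}(cT)^{3/8}R^{2\sigma(\psi,t)-1}.
\end{equation}

Let $\mathcal U(s,\eta)=\int_0^\infty U(y/X)e(\eta y)y^{s-1}dy$. Then
\[
S_{d,\psi}(\eta)=\sum_\pm\frac{\psi(\pm1)}{2\pi i}\int_{(2)}\mathcal D(s)\,\mathcal U(s,\pm\eta)\,ds.
\]
Move the contour to $\Re s=1/2$. For $c=1$ we cross a pole at $s=1$. Its residue is a multiple of $\int_\R U(y/X)e(\eta y)\,dy$, which is negligible by \eqref{eta range}. On the new line, integration by parts in $\mathcal U$ lets us truncate at $|t|\le Z^6T$. What remains is the Fourier transform of $U(y/X)$ times an inverse Mellin transform. Applying Plancherel's theorem for both transforms, we get, up to a negligible error,
\begin{equation}\label{Plancherel}
\int|S_{d,\psi}(\eta)|^2d\eta\ll\int_{|t|\le Z^6T}|\mathcal D(1/2+it)|^2dt,
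\end{equation}
where $\eta$ runs over the range \eqref{eta range}.

Combine \eqref{theta major}, \eqref{S to B}, \eqref{D est} and \eqref{Plancherel}, and sum over $b\equiv0\Mod{cd}$ and over $d$. The major arcs contribute
\[
\prec H^2\max_{\substack{C,T\ge1\\CT\le2P}}(CT)^{-5/8}\sum_{c\le2C}\ \sideset{}{^*}\sum_{\psi\Mod c}\int_{|t|\le Z^6T}R^{2\sigma(\psi,t)-1}dt.
\]
By \eqref{density}, this is
\[
\prec H^2\max_{\substack{C,T\ge1\\CT\le2P}}\ \max_{1/2\le\sigma\le\Theta}(CT)^{5(1-\sigma)-5/8}R^{2\sigma-1}.
\]
The maximum over $\sigma$ is attained at an endpoint. Since $\Theta\ge7/8$, the result is $\ll H^2(P^{15/8}+R^{2\Theta-1})$. This proves \eqref{goal}.
\end{proof}

\section{The off-diagonal terms}\label{sec:off}

\begin{lem}\label{lem:off}
For each fixed $d_0\ge1$,
\[
\sum_{d_0\mid q}h\left(\frac qQ\right)\Sigma_q(M_q^2)\prec\frac{M^{7/3}}{Q^{5/3}}+\frac{M^{2\Theta}}Q+M^{2\Theta-1}.
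\]
In particular, the sum is $o(Q)$.
\end{lem}

\begin{proof}
By \eqref{Hecke},
\[
M_q^2=\sum_{\substack{(c,m)=1\\(cm,q)=1}}\iint\widehat F(\xi)\widehat F(\xi')\frac{\mu^2(c)g(c)^2}{c^{1+u+v}}\frac{\mm(m)}{\sqrt m}\,d\xi\,d\xi'\ T_m.
\]
Here $\mm$ is the multiplicative function supported on cube-free integers with
\[
\mm(p)=-g(p)(p^{-u}+p^{-v})+g(p)^2p^{-1/2-u-v},\qquad\mm(p^2)=g(p)^2p^{-u-v}.
\]
By the support of $F$, the double integral vanishes unless $c^2m\le M^2$.

Insert \eqref{Sigma def}, so that $m=br$, and apply a smooth dyadic partition $r\asymp R$. Only blocks with $bcR\ll M^2$ occur. With negligible error we may assume that $|\xi|,|\xi'|\le Z$ and
\begin{equation}\label{D range}
n^2|D|\le Z(R/Q)^2.
\end{equation}
Separate the variables in $\Psi$ by Mellin inversion on $\Re s=\epsilon$, truncated at height $Z$. Detect the condition $(bcr,q)=1$ by M\"obius inversion over square-free $d'\mid(bcr,q)$. Put
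\[
d=[d_0,d'],\qquad d_1=d'/(d',bc),\qquad\nu=dn,\qquad q=dq'.
\]
Write $r=r_0r_1$ with $r_0\mid(b\nu)^\infty$ and $(r_1,b\nu)=1$. The condition $d'\mid bcr$ becomes $d_1\mid r_0$. Since $r_0$ is cube-free, it takes $\prec1$ values once $b$ and $\nu$ are given.

Now apply Lemma \ref{lem:Weyl}; the variable $t$ there is divisible by $d_1$. For fixed $b,c,d',n,R,r_0,t$ we are left with a factor $\prec(bcR^{3/2})^{-1}$ times
\begin{equation}\label{block}
\sum_{(r_1,bc\nu)=1}\mm(r_1)V\left(\frac{r_0r_1}R\right)\sum_l\gamma(l)\sum_{q'}w\left(\frac{dq'}Q\right)W_{q'}\left(l;\frac{r_0r_1}t\right).
\end{equation}
Here $V$ and $w$ are inert. The sequence $\gamma$ is supported on $l=\nu^2D/t^2$, with $D$ a non-zero discriminant satisfying \eqref{D range}, and $|\gamma(l)|\le|\varpi_t(D)\Lambda_b(D)|$. By \eqref{Lambda est} and the bound for $\varpi_t(D)$,
\[
\|\gamma\|_2+\sum_{x\ge1}|\gamma(x^2)|\prec\frac R{Qn}.
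\]

As a function of the modulus $r_0r_1/t$, the coefficient in \eqref{block} is of M\"obius type with $N_0=bc\nu$. So Lemma \ref{lem:bilinear} applies, with $R/t$ in place of $R$ and
\[
H=\frac{Rd}{Qt}\ll\frac{bcR}Q\ll\frac{M^2}Q.
\]
Since $t\ge d_1$ and $d\ge d_1$, it shows that \eqref{block} is
\[
\prec\frac R{Qnd_1}\left(R\Big(\frac{M^2}Q\Big)^{2/3}+RM^{2\Theta-1}+QR^\Theta\right).
\]
Given $b$, $c$ and $d_1$, there are $\prec1$ values of $d'$. The sum of $(bcnd_1)^{-1}$ over the remaining variables is $\prec1$. As $R\ll M^2$, the stated bound follows. It is $o(Q)$ for small $\epsilon$, because $\Delta<1/\Theta\le8/7$.
\end{proof}

\section{Proof of Theorem \ref{thm:nonvan}}\label{sec:proof}

Fix a large number $z$, and put
\[
x_q=\mathbf 1_{(q,N)=1}\prod_{p\mid q,\ p\le z}\left(1-\frac1p\right)\left(1-\frac{g(p)}p\right).
\]
Consider the mollified moments
\[
S_1=\sum_qh\left(\frac qQ\right)\frac{x_q}{q^{3/2}}\langle M_qE_q,P_q\rangle,\qquad S_2=\sum_qh\left(\frac qQ\right)\frac{x_q^2}{q^3}\|M_qE_q\|^2.
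\]
Since $P_q$ is a holomorphic cusp form, $\langle M_qE_q,P_q\rangle=\sum_f\langle M_qE_q,f\rangle\langle f,P_q\rangle$. Each $f$ is an eigenfunction of the self-adjoint operator $M_q$. So by Lemma \ref{lem:vanish}, only forms with $L(\ad f,1/2)\ne0$ contribute. The inequalities of Cauchy--Schwarz and Bessel give
\begin{equation}\label{CS}
|S_1|^2\le\kappa S_2\sum_{(q,N)=1}h\left(\frac qQ\right)\sum^h_{\substack{f\in H_k(q)\\L(\ad f,1/2)\ne0}}1.
\end{equation}

When \eqref{M def} is applied to $M_q^2$, every term is non-negative. Keeping only $d=q$ and using Theorem \ref{thm:2mom}, we obtain
\[
2q^{-3}\|M_qE_q\|^2\le\MT_q(M_q^2)+\Sigma_q(M_q^2).
\]
The weight $x_q^2$ is a fixed finite combination of functions $\mathbf 1_{d_0\mid q}$. Hence, by Lemma \ref{lem:off}, the terms $\Sigma_q(M_q^2)$ contribute $o(Q)$.

The main terms are given by Lemma \ref{lem:MT}. On integers coprime to $N$, the two multiplicative functions
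\[
\frac{x_qC(q)}{C(1)}\qquad\text{and}\qquad\frac{q\,x_q^2C(q)^2}{\varphi(q)C(1)^2}
\]
equal $1-1/p$ at powers of $p\le z$, and $1+O(1/p)$ at powers of $p>z$. Each therefore has mean value $(1+O(1/z))\prod_{p\nmid N}(1-p^{-2})$ on these integers. By \eqref{CS} and \eqref{phi star}, the lower limit of the non-vanishing proportion as $Q\to\infty$ is at least
\[
\frac{|\langle\phi,\phi_*\rangle|^2}{\|\phi\|^2\|\phi_*\|^2}\cdot\frac{(F(0)-F'(0))^2}{(F(0)-F'(0))^2+\frac13\int_0^\infty F''^2}\cdot\Big(1+O\Big(\frac1z\Big)\Big)\prod_{p\nmid N}\left(1-\frac1{p^2}\right).
\]

Let $z\to\infty$, and let $\phi\to\phi_*$ in $L^2(\R)$, which is possible by Lemma \ref{lem:dense}. Finally, note that $F(0)-F'(0)=\int_0^\Delta(1+x)F''(x)\,dx$, and let $F''$ tend to $1+x$ in $L^2[0,\Delta]$. Both this integral and $\int_0^\infty F''^2$ then tend to $((1+\Delta)^3-1)/3$. So the second factor tends to $1-(1+\Delta)^{-3}$. Applying the result with a slightly larger $\Delta<1/\Theta$ proves Theorem \ref{thm:nonvan}. \qed

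\end{document}
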